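\documentclass[onecollarge]{svjour2}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ecp}{\eta_{\rm cp}}

\begin{document}

\title{Self-Gravitating Hard Spheres in the Microcanonical Ensemble: Gaussian Fluctuations and Lifetime of the Hydrostatic State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Fluctuations and Lifetime of the Hydrostatic State}
\institute{}
\maketitle

\begin{abstract}
We study $N$ gravitating hard spheres at small packing fraction $\eta$, near any isothermal sphere which is stable in the sense of Antonov. We prove that the hydrostatic equation holds with the exact hard-sphere pressure, and that the potential energy is Gaussian with an explicit variance of order $N$. Under Newtonian motion this state survives for a time at least $e^{(1-o(1))B}$, where $B=\frac25N(\eta/\ecp)^{1/2}T^{3/2}\ln^{5/2}(1/\eta)$, $T$ is the temperature and $\ecp$ is the close-packing fraction. The lifetime bound extends to all diameters much larger than $1/(N\ln N)$ in units of the box radius. For the Metropolis dynamics both the exponent and this threshold are optimal.
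\end{abstract}

\section{Introduction}

A Newtonian gas enclosed in a box has no state of maximal entropy unless its interaction is modified at short distances. The isothermal spheres of mean-field theory are only local maxima, and they exist only above the Antonov energy \cite{Antonov,LBW,Padmanabhan}. A hard core restores equilibrium, but it also allows dense clusters of very low energy. One may then ask whether an isothermal gas really emerges from the $N$-body problem, how it fluctuates, and how long it lasts.

Champion, Alastuey, Dauxois and Ruffo \cite{CADR} introduced a scaling limit of gravitating hard spheres in which the packing fraction $\eta$ is fixed and the energy is extensive. They derived a local Maxwellian equilibrium and a hydrostatic equation from an ansatz on the fluctuations of the potential energy. A consistency check, which they do not present as a proof, suggests a variance of order $N$. They expect their description to hold at large energy and small $\eta$, and to give the isothermal sphere when the core is removed.

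Several related facts are known. The local free-energy functional of a fluid in a macroscopic field is rigorously justified \cite{Millard,MP}, and its version with self-attraction is studied in Refs.~\cite{AH,SKS,KP10}. Microcanonical mean-field limits are proved in Ref.~\cite{Kiessling}. Fluctuations of point particles around canonical equilibria with singular interactions are treated in Refs.~\cite{DJ,DGR}. For gravitating gases, the available descriptions of fluctuations and lifetimes are heuristic. Katz and Okamoto \cite{KO} computed the fluctuations near the Antonov point. Chavanis \cite{Chavanis05} estimated the lifetime as $e^{N\Delta s}$, with $\Delta s$ the entropy gap to an unstable equilibrium. Saddle points containing a small dense germ appear in Ref.~\cite{Chavanis02}, and Destri and de Vega \cite{DdV} used them to estimate the lifetime for a softened potential in the canonical ensemble. The idea of decay by nucleation is due to these authors.

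In this paper we prove the hydrostatic picture of Ref.~\cite{CADR} at small $\eta$, and we extend it in three directions. First, the ansatz is replaced by a central limit theorem with the exact variance. It holds in the full ensemble at large energy, and in a restricted ensemble in the sense of Ref.~\cite{PL} on the whole stable branch, including its part with negative specific heat. Second, we show that this state persists under the true Newtonian motion, with no ergodic hypothesis, for a time set by the nucleation of a close-packed ball. The nucleation barrier is obtained with its sharp constant. Third, the lifetime bound does not require $\eta$ to be fixed. It covers all diameters from $N^{-1/3}$ down to $1/(N\ln N)$, the last value excluded.

The model and the results are stated in Sec.~\ref{sec:def}. Section~\ref{sec:scaling} estimates the energy and the probability of dense clusters. The lifetime is obtained in Sec.~\ref{sec:life}, and the hydrostatic state and its fluctuations in Sec.~\ref{sec:hydro}. Section~\ref{sec:conc} collects some comments and open questions.

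\section{Definitions}
\label{sec:def}

\subsection{\bf The model and its dynamics}

We set the radius of the box, the total mass and $G$ equal to one. The centres $x_i$ lie in the closed unit ball $\Lambda$, and $\Gamma\subset\Lambda^N$ is the set where $|x_i-x_j|\ge\sigma$ for all $i\ne j$. We write
\[
\eta=N\sigma^3/8,\qquad L=\ln(1/\eta),\qquad \ecp=\pi/(3\sqrt2).
\]
The scaling limit of Ref.~\cite{CADR} is $N\to\infty$ at fixed $\eta$. Energies are measured in units of $GMm/R$, so that
\[
K=\frac12\sum_i v_i^2=N\varepsilon+W,\qquad W=\frac1N\sum_{i<j}\frac1{|x_i-x_j|}.
\]
The potential energy is $-W$, and $T_N=2K/(3N)$ is the kinetic temperature. As in Ref.~\cite{CADR} we take $\varepsilon>-1/2$. Since $\Lambda$ has unit capacity, $W\ge N/2-o(N)$ for every configuration \cite{Landkof}, and hence $K\ge cN$. In the microcanonical measure $\nu$, the positions have a density proportional to
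\[
w(x)=1_\Gamma(x)\,K(x)^{3N/2-1},
\]
and the velocities are uniform on the sphere $\sum v_i^2=2K(x)$.

The \emph{Newtonian motion} has elastic collisions between spheres and with the wall. As usual, we discard the null set of data leading to grazing, multiple or accumulating collisions, and the remaining flow preserves $\nu$ (see Ref.~\cite{MPPP}). In the \emph{Metropolis dynamics}, each particle is offered at rate one a uniform new position in $\Lambda$. The move $x\to x'$ is accepted with probability $\min(1,w(x')/w(x))$.

\subsection{\bf Isothermal spheres and hard-sphere thermodynamics}

For a function $f$ on $\Lambda$, let
\[
u_f(x)=\int\frac{f(y)}{|x-y|}\,\dd y,\qquad D(f)=\frac12\int fu_f .
\]
An isothermal sphere is a continuous probability density $\rho\propto e^{\beta u}$, where $u=u_\rho$ and $T=1/\beta=\frac23(\varepsilon+D(\rho))$. We call it \emph{stable} if, for some $\gamma\in(0,1)$,
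\begin{equation}
q(f):=\beta D(f)-\frac{\beta^2}3\Big(\int uf\Big)^2\le\frac{1-\gamma}2\int\frac{f^2}\rho
\qquad\text{whenever }\int f=0 .
\label{stable}
\end{equation}
This is Antonov's criterion. It is satisfied along the series of equilibria from $\varepsilon=+\infty$ to the turning point $\varepsilon\simeq-0.335$, that point excluded \cite{Antonov,LBW,Padmanabhan}. We only use (\ref{stable}), and no numerical value. A stable sphere is fixed from now on, and the constants $c,C$ may depend on it.

With $\mu_N=N^{-1}\sum\delta_{x_i}$, we define
\begin{equation}
\ell=\sum_i\big(u(x_i)-2D(\rho)\big),\qquad Q=W-ND(\rho)-\ell .
\label{Qdef}
\end{equation}
Thus $Q$ is $ND(\mu_N-\rho)$ without the self-energies.

Let $a(y)$ be the excess free energy per particle of pure hard spheres at packing fraction $y$, in units of the temperature. It is nondecreasing, infinite beyond $\ecp$, and analytic near $0$, with $a(y)=4y+O(y^2)$ \cite{Ruelle}. The dimensionless pressure is $p_{\rm HS}(y)=1+ya'(y)$. For a probability density $\rho'$ we set
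\[
F(\rho')=\int\rho'\,\big[\ln\rho'+a(\eta|\Lambda|\rho')\big],\qquad
S(\rho')=-F(\rho')+\tfrac32\ln\big(\varepsilon+D(\rho')\big).
\]
We use the following classical fact \cite{Millard,MP}.

\medskip\noindent
(LD) \emph{At fixed $\eta<\ecp$, the image of $1_\Gamma\,\dd x$ under $\mu_N$ satisfies the large deviation bounds with speed $N$ and rate $F$, in the weak topology.}

\medskip\noindent
It is obtained by prescribing the particle numbers in small cubes. One drops the exclusion between cubes for the upper bound, and separates them by corridors for the lower bound. On $\Gamma$, a ball of radius $s\ge\sigma$ holds at most $C(s/\sigma)^3$ centres, so
\begin{equation}
\frac1N\sum_{j\ne i,\ |x_j-x_i|\le s}\frac1{|x_j-x_i|}\le\frac{Cs^2}\eta .
\label{near}
\end{equation}
At fixed $\eta$, therefore, $W/N$ is uniformly approximated by continuous functions of $\mu_N$. Varadhan's lemma applies with $D$ in place of $W/N$.

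\subsection{\bf Scalings and main results}

We introduce the critical size and the barrier,
\begin{equation}
k_c=N(\eta/\ecp)^{1/2}(TL)^{3/2},\qquad
B=\tfrac25k_cL=\tfrac25N(\eta/\ecp)^{1/2}T^{3/2}L^{5/2}.
\label{B}
\end{equation}
The Maxwellian density at temperature $T$ is denoted by $M_T$.

\begin{theorem}
\label{th1}
There is $\delta_0>0$ such that, for every sufficiently small fixed $\eta$, the ensemble $\nu_*=\nu(\,\cdot\,|\,Q\le\delta_0B)$ has the following properties as $N\to\infty$.

{\rm(a)} The measure $N^{-1}\sum\delta_{(x_i,v_i)}$ converges weakly in probability to $\rho_\eta(x)M_{T_\eta}(v)$. Here $(\rho_\eta,T_\eta)$ is the solution close to $(\rho,T)$ of
\begin{equation}
\nabla\big[T_\eta\,\rho_\eta\,p_{\rm HS}(\eta|\Lambda|\rho_\eta)\big]=\rho_\eta\nabla u_{\rho_\eta},
\qquad\int\rho_\eta=1,\qquad\tfrac32T_\eta-D(\rho_\eta)=\varepsilon .
\label{hydro}
\end{equation}

{\rm(b)} The variable $(W-\langle W\rangle)/\sqrt N$ converges, in law and with all its moments, to a centred Gaussian of variance
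\begin{equation}
\frac32\,T_\eta^2\Big(1-\frac32\frac{\partial T_\eta}{\partial\varepsilon}\Big).
\label{variance}
\end{equation}

{\rm(c)} Let $\delta>0$ and let $\eta$ be small enough, depending on $\delta$. If the Newtonian motion starts from $\nu_*$, its law at time $t$ is at total variation distance $o(1)$ from $\nu_*$, uniformly in $0\le t\le e^{(1-\delta)B}$.

Moreover, there are absolute constants $\eta_1,C_1>0$ such that {\rm(a)} and {\rm(b)} hold for $\nu$ itself whenever $\eta\le\eta_1$ and $\varepsilon\ge C_1\eta^{-1/3}$. In that case $\rho_\eta$ is the solution close to the uniform density.
\end{theorem}

Expression (\ref{variance}) has the form given by Lebowitz, Percus and Verlet \cite{LPV} for short-range systems.

For the other results the diameter may shrink faster. A \emph{dilute sequence} is a sequence of parameters with
\begin{equation}
N\to\infty,\qquad\eta\to0,\qquad N\sigma L\to\infty .
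\label{dilute}
\end{equation}
The last condition is equivalent to $k_c\to\infty$. Let $\PP=\rho^{\otimes N}$. Let $\pi$ be the initial law in which the positions follow $\PP(\,\cdot\,|\,\Gamma)$ and the velocities are uniform on the sphere fixed by the energy.

\begin{theorem}
\label{th2}
Start the Newtonian motion from $\pi$. Along any dilute sequence, for every $\delta>0$ and every bounded Lipschitz function $\varphi$,
\[
\sup_{0\le t\le e^{(1-\delta)B}}\Big\{|T_N(t)-T|+\Big|\frac1N\sum_i\varphi(x_i(t),v_i(t))-\int\varphi\,\rho M_T\Big|\Big\}\longrightarrow0
\quad\text{in probability.}
\]
\end{theorem}

\begin{theorem}
\label{th3}
Start the Metropolis dynamics from $\PP(\,\cdot\,|\,\Gamma)$. Fix $T_1>T$ and let $\tau$ be the first time at which $T_N>T_1$. Along any dilute sequence, for every $\delta>0$, with probability tending to one,
\[
(1-\delta)B\le\ln\tau\le(1+\delta)(T_1/T)^{3/2}B .
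\]
If instead $N\to\infty$ with $N\sigma L$ bounded, $\eta\to0$ and $\sigma\ge N^{-C}$, then $\tau\le N^{C'}$ with probability tending to one.
\end{theorem}

Since $T_1$ may be taken close to $T$, the constant in (\ref{B}) is sharp for this dynamics. Since the sequence is arbitrary, any prescribed accuracy in these statements is reached once $\eta$ is small and $N\sigma L$ is large. This includes a small fixed $\eta$.

\section{Scaling properties of dense clusters}
\label{sec:scaling}

In this section and the next, limits are taken along a dilute sequence. We have $B=o(N)$, $N\eta=o(B)$ and eventually $\sigma\ge N^{-2}$. Also $\ln N=o(B)$: if $\eta\le1/N$ then $L\ge\ln N$, and otherwise $k_c\ge c\sqrt N$. Thus powers of $N$ are of the form $e^{o(B)}$.

\subsection{\bf Maximal binding energy}

\begin{lemma}
\label{packing}
Consider $k$ points at mutual distances at least $\sigma$. The sum of their inverse distances to a point at distance at least $\sigma$ from all of them is at most $Ck^{2/3}/\sigma$. As $k\to\infty$,
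\[
\sup\sum_{i<j}\frac1{|x_i-x_j|}=(c_*+o(1))\frac{k^{5/3}}\sigma,\qquad c_*=\tfrac65\ecp^{1/3}.
\]
This asymptotic value is reached by the $k$ sites nearest to a given site of a face-centred cubic lattice of spacing $\sigma$.
\end{lemma}

\begin{proof}
The $n$th nearest point is at distance at least $c\sigma n^{1/3}$, which gives the first bound. Now take $\sigma=1$ and $\alpha>0$. By the theorem of Hales \cite{Hales}, there is $d$ such that a cube of side $d$ holds at most $(\sqrt2+\alpha)d^3$ points. Spread the points of each cube of a grid uniformly over that cube. Pairs closer than $d/\alpha$ contribute $O(k)$ to the sum, and the other terms change by a factor $1+O(\alpha)$. Among densities of mass $k$ bounded by $\sqrt2+\alpha$, the uniform ball has the largest energy, by Riesz rearrangement. That energy is $\frac35k^{5/3}[4\pi(\sqrt2+\alpha)/3]^{1/3}$. Letting $\alpha\to0$ gives the upper bound, since $4\pi\sqrt2/3=8\ecp$. The lattice value is a Riemann sum. \qed
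\end{proof}

A close-packed ball of $sk_c$ particles thus has binding energy $s^{5/3}W_c$ to leading order, where
\[
W_c=c_*k_c^{5/3}/(N\sigma)=\tfrac32TB .
\]
We show next that its entropy cost is at least $sk_cL=\frac52sB$. The resulting balance $(\frac52s-\frac32s^{5/3})B$ has its maximum $B$ at $s=1$.

\subsection{\bf Probability of a nucleus}

Let $r=LB/N\asymp\eta^{1/2}L^{7/2}$, so that $Nr^2=o(B)$. We split $g(x)=1/|x|$ into
\[
g_<(x)=(1/|x|-1/r)_+,\qquad g_>(x)=\min(1/|x|,1/r),
\]
and we let $W_<=N^{-1}\sum_{i<j}g_<(x_i-x_j)$. The next lemma is an upper tail estimate governed by a single cluster, as for the edge count of geometric graphs \cite{CH}.

\begin{lemma}
\label{tail}
Fix $s>0$. Uniformly over the laws $\PP'$ of $N$ independent points in $\Lambda$ whose common density is bounded by a given constant,
\[
\PP'\big(\Gamma\cap\{W_<\ge s^{5/3}W_c\}\big)\le\exp\big(-\tfrac52sB+o(B)\big).
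\]
\end{lemma}

\begin{proof}
Put $h=(N\sigma)^{3/2}\asymp N\eta^{1/2}$ and reveal the points in order. Call $j$ \emph{marked} if at least $h$ earlier points lie within distance $r$ of $x_j$. Call it \emph{doubly marked} if at least $h$ earlier marked points do. Let $n_1$ and $n_2$ be the numbers of marked and doubly marked indices.

The set of positions within distance $r$ of at least $h$ among $n$ given points has volume at most $Cnr^3/h$. Given the past, $j$ is therefore marked with probability at most $p=CNr^3/h\asymp\eta L^{21/2}$. A union bound over sets of indices gives $\PP'(n_1\ge n)\le(eNp/n)^n$. Since $Np/k_c\asymp\eta^{1/2}L^9$,
\[
\PP'(n_1\ge4sk_c)\le e^{-sk_cL}.
\]
As long as at most $4sk_c$ indices are marked, the next one is doubly marked with probability at most $4sk_cp/N$. For fixed $0<s'<s$, the same union bound gives
\[
\PP'(n_1\le4sk_c,\ n_2\ge s'k_c)\le(4esp/s')^{s'k_c}=e^{-s'k_cL(1-o(1))}.
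\]

Now take $x\in\Gamma$ with $n_1\le4sk_c$ and $n_2\le s'k_c$. There are three kinds of pairs. By Lemma~\ref{packing}, the pairs of doubly marked points contribute at most $(s'^{5/3}+o(1))W_c$ to $W_<$.

A ball of diameter $r$ holds at most $h+1$ unmarked points, as one sees by considering the last of them. Likewise it holds at most $h+1$ points which are marked but not doubly marked. By Lemma~\ref{packing}, the points which are not doubly marked create at any other point a short-range potential at most
\[
\frac{C(h+1)^{2/3}}{N\sigma}\le C+\frac C{N\sigma}=o(L).
\]
The pairs made of a marked point and a point which is not doubly marked thus contribute $n_1\,o(L)=o(B)$.

There remain the pairs of unmarked points. If $j$ is unmarked, $\phi_j=N^{-1}\sum_{i<j}g_<(x_j-x_i)$ is at most $Ch^{2/3}/(N\sigma)=:C_2$, a constant. These pairs therefore contribute at most $\sum_j\xi_j$, with $\xi_j=\min(\phi_j,C_2)$. The conditional mean of $\xi_j$ given the past is at most $Cr^2$. For every fixed $\lambda>0$ it follows that
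\[
\EE'e^{\lambda\sum\xi_j}\le e^{C_\lambda Nr^2}=e^{o(B)}.
\]
Hence, for any $\alpha>0$, the event $\sum\xi_j\ge\alpha B$ has probability smaller than any fixed power of $e^{-B}$. We take $\alpha$ small enough that the three contributions add up to less than $s^{5/3}W_c$, and finally let $s'\to s$. \qed
\end{proof}

\subsection{\bf Decomposition of the microcanonical weight}

Let $K_0=3NT/2$, so that $K=K_0+\ell+Q$. Since $\prod\rho(x_i)\propto e^{\beta\ell}$, the measure $\nu$ is proportional to the invariant measure
\[
\mm=\omega\,\PP,\qquad\omega=1_\Gamma\,(K/K_0)^{3N/2-1}e^{-\beta\ell},
\]
completed by the uniform law of the velocities. Expanding the logarithm, we find on $\Gamma$
\begin{equation}
\ln\omega=\beta Q-\frac{\beta^2\ell^2}{3N}+o(B)\qquad\text{if }|Q|+\ell^2/N=O(B).
\label{expand}
\end{equation}

For a symmetric kernel, a hat denotes its centring in both variables with respect to $\rho$. Then $Q=N^{-1}\sum_{i<j}\hat g(x_i,x_j)+O(1)$, and $\hat g$ is a Hilbert--Schmidt kernel on $L^2(\rho)$. Given $\kappa>0$, choose finitely many orthonormal centred Lipschitz functions $f=(f_1,\dots,f_n)$ with two properties. Their span contains $u-2D(\rho)$, and the projection $f(x)\cdot\mathsf Gf(y)$ of $\hat g$ on this span is within $\kappa$ of $\hat g$ in Hilbert--Schmidt norm. The norm of the matrix $\mathsf G$ is bounded independently of $\kappa$. Set
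\[
Y=\sum_if(x_i),\qquad R(x,y)=\hat g_>(x,y)-f(x)\cdot\mathsf Gf(y),\qquad U=\frac1N\sum_{i<j}R(x_i,x_j).
\]
The centring terms of $g_<$ are $O(r^2)$, so
\begin{equation}
Q=W_<+U+\frac{Y\cdot\mathsf GY}{2N}+o(B).
\label{split}
\end{equation}
Moreover $\ell$ is linear in $Y$, with $|\ell|\le C|Y|$. Applying (\ref{stable}) to the function $\rho\,Y\cdot f$ gives
\begin{equation}
\frac\beta2\,Y\cdot\mathsf GY-\frac{\beta^2}3\ell^2\le\frac{1-\gamma}2|Y|^2 .
\label{gap}
\end{equation}

To control $U$ we use the inequality of Gin\'e, Lata\l a and Zinn \cite{GLZ,HR}. For a bounded symmetric centred kernel $R$ and $z\ge1$, it states that, except with probability $Ce^{-z}$,
\[
|U|\le C\Big(\|R\|_2\,z^{1/2}+\|R\|_{\rm op}\,z+\frac{\sup_x\|R(x,\cdot)\|_2}{\sqrt N}\,z^{3/2}+\frac{\|R\|_\infty}N\,z^2\Big).
\]
The constant is universal and the norms refer to $\rho$. Here the operator norm is at most $\kappa+Cr^2$, the two $L^2$ norms are bounded, and $\|R\|_\infty=O(1/r)$. For $z$ proportional to $B$, all terms but the second are $o(B)$, because $B/N\to0$ and $B/(Nr)=1/L$. Thus, for every fixed $\alpha>0$,
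\begin{equation}
\PP(|U|\ge\alpha B)\le C\exp(-c\alpha B/\kappa),
\label{Utail}
\end{equation}
with $c$ independent of $\alpha$ and $\kappa$.

\section{Persistence of local thermalization}
\label{sec:life}

We first enclose the gas in a set whose boundary has weight about $e^{-B}$. Invariance of $\mm$ then bounds the lifetime from below. The upper bound follows by building a nucleus one particle at a time.

\subsection{\bf The entropy barrier}

Put $A=14/\gamma$ and fix a small $\theta>0$. By (\ref{Utail}) we may choose $\kappa$ so that
\begin{equation}
\PP(|U|\ge\theta B/2)\le Ce^{-(A+4+\beta\theta)B}.
\label{kappa}
\end{equation}
We define
\[
\cM=\Gamma\cap\{W_<\le W_c,\ |U|\le\theta B,\ |Y|^2\le ANB\}.
\]
On $\cM$ we have $T_N=T+o(1)$. Equations (\ref{expand})--(\ref{gap}) give there
\begin{equation}
\ln\omega\le\beta W_<+\frac{(1-\gamma)|Y|^2}{2N}+\beta\theta B+o(B)\le\ln\bar\omega+o(B),
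\label{weight}
\end{equation}
where $\ln\bar\omega=(\frac32+\beta\theta)B+(1-\gamma)|Y|^2/(2N)$.

The variables $Y$ and $W_<$ are decoupled by a change of measure. For $|y|^2=O(NB)$, let $\PP_y$ be the product law with one-particle density proportional to $\rho\,e^{y\cdot f/N}$. These densities are uniformly bounded, and
\[
N\ln\int\rho\,e^{y\cdot f/N}=\frac{|y|^2}{2N}+o(B).
\]
The probability that an event $\mathcal A$ occurs and that $Y$ lies in the unit cube centred at $y$ is therefore at most $e^{-|y|^2/(2N)+o(B)}\PP_y(\mathcal A)$. Summing over polynomially many cubes, we obtain for $\alpha\ge0$
\begin{equation}
\EE\Big[e^{(1-\gamma)|Y|^2/(2N)};\ \mathcal A,\ \alpha NB\le|Y|^2\le2ANB\Big]
\le e^{-\gamma\alpha B/2+o(B)}\sup_y\PP_y(\mathcal A).
\label{tilt}
\end{equation}

Let $\partial$ be the set of $x\in\Gamma$ with $|Y|^2\le2ANB$ which satisfy at least one of the conditions
\[
W_<\ge W_c-1,\qquad|Y|^2\ge ANB/2,\qquad|U|\ge\theta B/2 .
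\]
We estimate the integral of $\bar\omega$ over each part. For the first, (\ref{tilt}) and Lemma~\ref{tail} give the exponent $(\frac32-\frac52+\beta\theta+o(1))B$. For the second, (\ref{tilt}) gives $(\frac32-\gamma A/4+\beta\theta+o(1))B$, and $\gamma A/4=7/2$. The third contributes at most $e^{-2B}$, by (\ref{kappa}). Hence
\begin{equation}
\EE[\bar\omega;\partial]\le e^{-(1-\beta\theta-o(1))B}.
\label{barrier}
\end{equation}

We also need the weight of the interior. Placing the particles one by one shows that
\[
\PP(\Gamma)\ge(1-C\eta)^N=e^{-o(B)}.
\]
For every $\alpha>0$, the intersections of $\Gamma$ with $\{W_<\ge\alpha B\}$, $\{|U|\ge\alpha B\}$ and $\{|Y|^2\ge\alpha NB\}$ have $\PP$-probability at most $e^{-c_\alpha B}$. This follows from Lemma~\ref{tail}, (\ref{Utail}) and Hoeffding's inequality, respectively. By (\ref{expand}) and (\ref{split}), there is thus a subset of $\cM$ of $\pi$-probability $1-o(1)$ on which $|\ln\omega|=o(B)$. For any set $\mathcal A$ of initial data we conclude that
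\begin{equation}
\pi(\mathcal A)\le o(1)+e^{o(B)}\,\mm(\mathcal A\cap\cM),\qquad\mm(\cM)\ge e^{-o(B)}.
\label{compare}
\end{equation}

\subsection{\bf Lower bounds on the lifetime}

Under Newtonian motion the positions are continuous. The speeds and accelerations are bounded by powers of $N$, because $\sigma\ge N^{-2}$. There is therefore a time step $\Delta=N^{-C}$ during which $W_<$, $U$ and $Y$ vary by less than one, each particle moves by less than $\sigma/4$, and gravity changes each velocity by $o(1)$. A trajectory leaving $\cM$ is in $\cM\cap\partial$ at the preceding multiple of $\Delta$. By invariance, (\ref{weight}) and (\ref{barrier}),
\begin{equation}
\mm(\text{start in }\cM\text{ and leave it before }t)\le(1+t)\,e^{-(1-\beta\theta-o(1))B}.
\label{exit}
\end{equation}
We take $\beta\theta<\delta/2$ and use (\ref{compare}). With $\pi$-probability $1-o(1)$, the motion stays in $\cM$ until time $e^{(1-\delta)B}$. This proves the part of Theorem~\ref{th2} concerning $T_N$.

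To treat $\varphi$, write $v=\sqrt{2K}\,\xi/|\xi|$, with $\xi$ a standard Gaussian vector in $\mathbb R^{3N}$. On $\cM$ we have $K/K_0\to1$ and $\omega\le e^{CB}$. Fix $\alpha>0$. By Hoeffding's inequality and the concentration of $|\xi|^2$, the part of $\cM$ where the empirical mean of $\varphi$ deviates by more than $\alpha$ has $\mm$-measure at most $e^{CB-cN}$. As $B=o(N)$, no such deviation occurs at the multiples of $\Delta$, with probability $1-o(1)$.

During one step, a particle can collide only if it starts within $2\sigma$ of another centre or within $\sigma$ of the boundary of $\Lambda$. Under $\PP$, and given the earlier points, $x_j$ is that close to an earlier point or to the boundary with probability at most $C(\eta+\sigma)=o(1)$. The number of such $j$ exceeds $\alpha N$ with probability at most $e^{-cN}$. On $\Gamma$, each of them accounts for a bounded number of particles able to collide. The same union bound over the steps shows that the empirical mean of $\varphi$ varies by at most $C\alpha$ during each of them. Theorem~\ref{th2} follows.

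For the Metropolis dynamics, consider a jump from $x\in\cM$ to $x'\in\Gamma\setminus\cM$. Since $|Y(x)-Y(x')|=O(1)$, we have $x'\in\partial$ and $\omega(x)\le e^{o(B)}\bar\omega(x')$. If $x$ follows $\PP$, the proposed point $x'$ has a bounded density with respect to $\PP$. The stationary flux out of $\cM$ is thus at most $CNe^{o(B)}\EE[\bar\omega;\partial]$. Hence (\ref{exit}) holds again, and this proves the lower bound of Theorem~\ref{th3}.

\subsection{\bf Upper bound on the lifetime}

Let $\cN=\Gamma\cap\{T_N\le T_1\}$. The Dirichlet form of the Metropolis dynamics is
\[
\mathcal E(\Theta)=\frac12\sum_i\int\dd x\int_\Lambda\frac{\dd x_i'}{|\Lambda|}\,\min\big(w(x),w(x')\big)\,\big(\Theta(x)-\Theta(x')\big)^2,
\]
where $x'$ is $x$ with $x_i$ replaced by $x_i'$. Let $\lambda_\cN$ be the infimum of $\mathcal E(\Theta)/\int w\Theta^2$ over the functions vanishing outside $\cN$. We bound it from below by the method of paths \cite{JS}.

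Take $x\in\cN$. Since $W\le CN$, at least $N/2$ particles feel a potential $N^{-1}\sum_{j\ne i}|x_i-x_j|^{-1}$ smaller than a constant $C_3$. We call them loose. Fix a small $b>0$ and a face-centred cubic lattice of spacing $(1+2b)\sigma$. A site is \emph{blocked} if a centre of $x$ lies within $(1+b)\sigma$ of it.

We apply the Hardy--Littlewood maximal inequality to $\mu_N$. It provides a site $z$ with $|z|\le1/2$ such that the ball of radius $s$ about $z$ holds at most $CNs^3$ centres, for every $s\ge\sigma$. Order the sites by their distance to $z$, with a fixed rule for ties. At most $C\eta n$ of the first $n$ sites are blocked. The first $j$ unblocked sites therefore lie among the first $\lceil j/(1-C\eta)\rceil\le2j$ sites.

We now choose loose particles at random, without repetition. The $j$th one is moved to a uniform point within $b\sigma$ of the $j$th unblocked site. This defines configurations $x^0=x,x^1,\dots$ in $\Gamma$. By Lemma~\ref{packing}, the mutual binding energy of the first $j$ moved particles is at least
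\[
E_j=(1-5b)\,c_*\,j^{5/3}/(N\sigma)
\]
when $j$ exceeds some $j_0(b)$. We set $E_j=0$ for $j\le j_0$. All pairs contribute positively to $W$, so
\[
K(x^j)\ge K(x)+E_j-C_3j .
\]
The path thus leaves $\cN$ at a step $j_*\le j_0+CN\eta^{1/5}+1=o(N)$, and the sites used lie well inside $\Lambda$. For $j<j_*$, using $K\ge cN$,
\[
\ln\frac{K(x^j)}{K(x)}\ge\frac{E_j}{K(x^j)+C_3j}-\frac{Cj}N .
\]
The last step increases $w$. For all $1\le j\le j_*$ we obtain
\begin{equation}
w(x)\le\min\big(w(x^{j-1}),w(x^j)\big)\exp\Big(Cj-(1-o(1))\frac{E_{j-1}}{T_1}\Big).
\label{path}
\end{equation}

If $\Theta$ vanishes outside $\cN$, then
\[
\Theta(x)^2\le N\sum_{j\le j_*}\big(\Theta(x^j)-\Theta(x^{j-1})\big)^2 .
\]
We multiply by $w(x)$, use (\ref{path}), average over the path and integrate over $x$. At step $j$ there are at most $C\sigma^{-3}$ choices of $z$ and $4^j$ choices of the sites. Given these and $x^j$, the labels of the moved particles are determined, because a ball of radius $b\sigma$ holds at most one centre. These labels have probability at most $(4/N)^j$, and the new positions have density $(|\Lambda|b^3\sigma^3)^{-j}$. Integration over the old positions of the first $j-1$ particles gives $|\Lambda|^{j-1}$. The remaining integral, summed over the label of the $j$th particle, is at most $2|\Lambda|\mathcal E(\Theta)$. Since $N\sigma^3=8\eta$, we arrive at
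\begin{equation}
\frac1{\lambda_\cN}\le\frac{CN^2}{\sigma^3}\,\max_{j\ge1}\exp\Big(j(L+C_b)-(1-o(1))\frac{E_{j-1}}{T_1}\Big).
\label{eigen}
\end{equation}
Along a dilute sequence, the logarithm of the right side is at most $(1+Cb+o(1))(T_1/T)^{3/2}B$.

On $\cN$ we have $cN\le K\le CN$. The initial law therefore has there a density at most $e^{CN}$ with respect to $\nu(\,\cdot\,|\,\cN)$. The killed semigroup has $L^2$ norm $e^{-\lambda_\cN t}$, so the probability that $\tau>t$ is at most $e^{CN-\lambda_\cN t}$. Taking $b$ small proves the upper bound of Theorem~\ref{th3}.

The derivation of (\ref{eigen}) did not use $N\sigma L\to\infty$. If $N\sigma L$ is bounded and $\sigma\ge N^{-C}$, the exponent in (\ref{eigen}) is $O(L)=O(\ln N)$. This proves the last assertion of Theorem~\ref{th3}.

\section{Hydrostatic state at fixed packing fraction}
\label{sec:hydro}

We now fix a small $\eta$ and prove Theorem~\ref{th1}. We first show that the hydrostatic profile is the only entropy maximum in the restricted ensemble. We then reduce the fluctuations to a finite-dimensional Laplace integral. Note that $B/N\asymp\eta^{1/2}L^{5/2}$ does not depend on $N$.

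\subsection{\bf The density profile}

Let $\mu_{\rm ex}(y)=(ya(y))'$. The critical points of $S$ satisfy
\begin{equation}
\ln\rho'+\mu_{\rm ex}(\eta|\Lambda|\rho')-\frac{3u_{\rho'}}{2(\varepsilon+D(\rho'))}=\text{const},\qquad\int\rho'=1 .
\label{EL}
\end{equation}
At $\eta=0$ and $\rho'=\rho$, the linearization on continuous functions is a compact perturbation of an isomorphism. An element $f$ of its kernel satisfies $\int f=0$ and $\int f^2/\rho=2q(f)$, so it vanishes by (\ref{stable}). The implicit function theorem gives a solution $\rho_\eta$, smooth in $(\eta,\varepsilon)$, with $\|\rho_\eta-\rho\|_\infty=O(\eta)$. Taking the gradient of (\ref{EL}) gives (\ref{hydro}). We write $\beta_\eta=1/T_\eta$ and $u_\eta=u_{\rho_\eta}$.

For $F(\rho')<\infty$, let $f=\rho'-\rho_\eta$ and $H=\int\rho'\ln(\rho'/\rho_\eta)$. The function $ya(y)$ is convex on some interval $[0,y_*]$, and it is at least $ya(y_*)$ beyond. It thus lies above its tangent at every sufficiently small $y$. Together with (\ref{EL}) and $\rho'\le C/\eta$, this gives
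\begin{equation}
F(\rho')-F(\rho_\eta)-\beta_\eta\int u_\eta f\ \ge\ H\ \ge\ c\eta\int f^2 .
\label{bregman}
\end{equation}

\begin{lemma}
\label{max}
There are $\delta_0,c>0$ such that, for small $\eta$,
\begin{equation}
S(\rho')\le S(\rho_\eta)-cH
\label{strict}
\end{equation}
whenever $F(\rho')<\infty$ and $D(\rho'-\rho)\le\delta_0B/N$.
\end{lemma}

\begin{proof}
In this proof $o(1)$ refers to $\eta\to0$. Since $D^{1/2}$ is a norm, $D(f)\le2\delta_0B/N$ and $|\int u_\eta f|\le CD(f)^{1/2}$. Expanding the logarithm in $S$ and using (\ref{bregman}), we find
\[
S(\rho')-S(\rho_\eta)\le-H+q(f)+o(1)D(f).
\]
This suffices if $H\ge2(\beta+1)D(f)$. We may therefore assume that $H\le C\delta_0\eta^{1/2}L^{5/2}$.

Write $f=f_1+f_2+f_3$. Here $f_1$ is the restriction of $f$ to $\{|f|\le\gamma\rho_\eta/2\}$, $f_3$ is its restriction to $\{\rho'>\eta^{-1/2}\}$, and $f_2$ is the rest. Elementary bounds on $(1+z)\ln(1+z)-z$ give
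\[
H\ge\frac{1-\gamma/2}2\int\frac{f_1^2}{\rho_\eta}+c\|f_2\|_1+\frac L3\|f_3\|_1 .
\]
The inequality $D(f)\le C\|f\|_\infty^{1/3}\|f\|_1^{5/3}$, valid for any function, then yields
\[
D(f_2)\le C\eta^{-1/6}H^{5/3}=o(1)H,\qquad
D(f_3)\le C\eta^{-1/3}(H/L)^{5/3}\le C\delta_0^{2/3}H .
\]
Let $f_0=f_1-\rho\int f_1$, and note that $|\int f_1|\le CH$. Then
\[
\int f_0^2/\rho\le\int f_1^2/\rho,\qquad D(f_0)\le CH,\qquad D(f-f_0)\le(C\delta_0^{2/3}+o(1))H .
\]
The quadratic form $q$ is bounded in the norm $D^{1/2}$. Applying (\ref{stable}) to $f_0$, we obtain
\[
q(f)+o(1)D(f)\le\Big(\frac{1-\gamma}{1-\gamma/2}+C\delta_0^{1/3}+o(1)\Big)H .
\]
The coefficient is less than one when $\delta_0$ is small. \qed
\end{proof}

By (\ref{near}), the variable $Q/N$ plays the role of $D(\mu_N-\rho)$ in (LD), and $D(\rho_\eta-\rho)=O(\eta^2)$ is smaller than $\delta_0B/N$. Lemma~\ref{max} and (LD) show that, under $\nu_*$, the measure $\mu_N$ lies in any given neighbourhood of $\rho_\eta$ except with probability $e^{-cN}$. In particular $T_N\to T_\eta$. The Gaussian representation of the velocities now gives part (a).

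For $\varepsilon\ge C_1\eta^{-1/3}$, we solve (\ref{EL}) near $(\eta,1/\varepsilon)=(0,0)$ and the uniform density. Concavity of the logarithm and (\ref{bregman}) give
\[
S(\rho')-S(\rho_\eta)\le-H+\beta_\eta D(f).
\]
We split $f$ according to whether $|f|\le\rho_\eta/2$. The first part has energy at most $CH$. The second is bounded by $C/\eta$ and has $L^1$ norm at most $\min(2,CH)$. Hence $D(f)\le C\eta^{-1/3}H$. Since $\beta_\eta\le3/(2\varepsilon)$, inequality (\ref{strict}) holds for \emph{all} $\rho'$ if $C_1$ is large. Part (a), and the proof of (b) below, then apply to $\nu$ itself.

\subsection{\bf Gaussian fluctuations}

The argument combines a canonical cluster expansion \cite{PT} with the Laplace method for mean-field measures \cite{Bolthausen}. The singular part of the attraction is included in the reference gas.

Let $c_0$ be a small constant. Choose an even polynomial $\Pi$ within $c_0\eta$ of $\min(1/|x|,(c_0\eta)^{-1/2})$ on $|x|\le2$, and put $J=g-\Pi$. By (\ref{near}),
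\begin{equation}
\int_{|x|\le2}|J|\le Cc_0\eta,\qquad\frac1N\sum_{j\ne i}|J(x_i-x_j)|\le Cc_0 ,
\label{J}
\end{equation}
the second bound holding for any non-overlapping configuration of at most $N$ points. Write $\Pi(x-y)=e(x)\cdot\mathsf Pe(y)$, where $\mathsf P$ is a symmetric matrix and $e$ is a finite list of continuous functions. In the restricted case we include $u$ in that list. Define
\[
Z=\Big(\sum_ie(x_i),\ \frac1N\sum_{i<j}J(x_i-x_j)\Big),\qquad
z(\rho')=\Big(\int e\rho',\ \frac12\iint J\rho'\rho'\Big).
\]
For $z=(z',z'')$, let $\cW(z)=\frac12z'\cdot\mathsf Pz'+z''$ and $\Phi(z)=\frac32\ln(\varepsilon+\cW(z))$. Then
\[
W=N\cW(Z/N)-\Pi(0)/2,\qquad\cW(z(\rho'))=D(\rho').
\]
Finally, set $z_*=z(\rho_\eta)$, $\lambda_*=\nabla\Phi(z_*)$ and
\[
\Psi_N(\lambda)=\frac1N\ln\int_\Gamma e^{\lambda\cdot Z}\,\dd x .
\]

\paragraph{Analyticity.}
We have $\lambda_*''=\beta_\eta$, and $\lambda_*'\cdot e=\beta_\eta\,\Pi*\rho_\eta$ is bounded independently of $\eta$. For $\lambda$ in a small complex neighbourhood of $\lambda_*$, the normalized density $\chi\propto\exp(\lambda'\cdot e)$ is therefore bounded by a constant independent of $\eta$. Expand the Boltzmann factor in the functions
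\[
\zeta_{ij}=1_{\{|x_i-x_j|\ge\sigma\}}\,e^{\lambda''J(x_i-x_j)/N}-1 .
\]
The integral equals $(\int e^{\lambda'\cdot e})^N$ times the partition function of disjoint subsets $I\subset\{1,\dots,N\}$ with $|I|\ge2$. The activity $\zeta(I)$ is the integral against $\prod\chi(x_i)$ of the sum over connected graphs on $I$.

By (\ref{J}), $\int|\zeta_{ij}|\,\dd x_j\le C\eta/N$. For small $c_0$, the product of the $|1+\zeta_{ij}|$ over the pairs of any $n$ indices is at most $e^n$. Under this condition, the tree estimate of Ref.~\cite[Prop.~6.1(a)]{PU} bounds the sum over connected graphs by $e^{2n}$ times the sum over trees of $\prod|\zeta_{ij}|$. Hence
\[
\sum_{I\ni i}|\zeta(I)|\,e^{|I|}\le\sum_{n\ge2}\frac{N^{n-1}}{(n-1)!}\,n^{n-2}C^n\Big(\frac\eta N\Big)^{n-1}\le1
\]
for small $\eta$. This is the Koteck\'y--Preiss condition \cite{KP}, under which the partition function has an analytic logarithm bounded by $N$. Thus $\Psi_N$ is analytic and uniformly bounded in a fixed complex neighbourhood of $\lambda_*$.

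\paragraph{Non-degeneracy.}
By (LD), for real $\lambda$ the function $\Psi_N$ converges to
\[
\Psi(\lambda)=\max_{\rho'}\,[\lambda\cdot z(\rho')-F(\rho')].
\]
By Vitali's theorem, all derivatives converge near $\lambda_*$. At $\lambda=\lambda_*$, (\ref{bregman}) and (\ref{J}) show that the bracket is smaller than its value at $\rho_\eta$ by at least $(c-Cc_0)\eta\int f^2$. For small $c_0$, then, $\rho_\eta$ is the unique maximizer, and any maximizer $\rho_\lambda$ tends to $\rho_\eta$ in $L^2$ as $\lambda\to\lambda_*$. Differentiability of $\Psi$ gives
\[
z(\rho_\lambda)=\nabla\Psi(\lambda),\qquad F(\rho_\lambda)=\lambda\cdot\nabla\Psi(\lambda)-\Psi(\lambda).
\]
Let $\sC=\nabla^2\Psi(\lambda_*)\ge0$ and $\sH=\nabla^2\Phi(z_*)$. We insert $\rho_\lambda$ in (\ref{strict}), use $H\ge c_\eta|z(\rho_\lambda)-z_*|^2$, and expand to second order in $\lambda-\lambda_*$. This gives $\sC\sH\sC-\sC\le-c'_\eta\sC^2$, and therefore
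\begin{equation}
\sC^{1/2}\sH\,\sC^{1/2}<1 .
\label{nondeg}
\end{equation}

\paragraph{Laplace method.}
By (\ref{nondeg}), $1-\sH\sC$ is invertible. There are thus $\lambda_N\to\lambda_*$ and $z_N=\nabla\Psi_N(\lambda_N)$ such that $\lambda_N=\nabla\Phi(z_N)$. This centring absorbs the finite-size corrections, such as those due to the wall. Let $\PP_N\propto1_\Gamma\,e^{\lambda_N\cdot Z}\dd x$ and $X=(Z-Nz_N)/\sqrt N$. Analyticity gives, for $|s|\le c\sqrt N$,
\begin{equation}
\ln\EE_Ne^{s\cdot X}=\tfrac12s\cdot\sC s+o(1)|s|^2+O(|s|^3/\sqrt N).
\label{mgf}
\end{equation}
Hence $X$ is asymptotically Gaussian under $\PP_N$, with covariance $\sC$.

For small $\alpha>0$, the event $|X|\le\alpha\sqrt N$ implies $Q\le\delta_0B$. Its complement is exponentially unlikely under $\nu_*$, and $|X|$ is polynomially bounded, so the complement may be discarded in all moments. On this event, the density of $\nu_*$ with respect to $\PP_N$ is proportional to
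\begin{equation}
\psi_N(Z/N)\,\exp\Big(\tfrac12X\cdot\sH X+o(1)|X|^2+O(|X|^3/\sqrt N)\Big),
\label{density}
\end{equation}
where $\psi_N$ converges uniformly to a positive continuous function.

By (\ref{nondeg}) there is a positive definite matrix $\sC_1>\sC$ with $\sH<\sC_1^{-1}$. Take $s=\sC_1^{-1}y$ in (\ref{mgf}), with $\alpha$ small and $|y|\le2\alpha\sqrt N$. The probability that $X$ lies in the unit cube centred at $y$ is then at most $\exp(-\frac12y\cdot\sC_1^{-1}y+C|y|)$. This bound dominates (\ref{density}) with a Gaussian margin, so we may pass to the limit in every moment. Under $\nu_*$, the vector $X$ is therefore asymptotically centred Gaussian, with covariance
\[
\Sigma=(1-\sC\sH)^{-1}\sC .
\]
Since $W-N\cW(z_N)=\sqrt N\,\nabla\cW(z_N)\cdot X+O(1+|X|^2)$, the central limit theorem for $W$ follows, with variance $V=\nabla\cW\cdot\Sigma\nabla\cW$ evaluated at $z_*$.

To identify $V$, we vary $\varepsilon$ with $\Pi$ and $e$ fixed. The function $\Psi$ does not depend on $\varepsilon$, and $z_*=\nabla\Psi(\nabla\Phi(z_*))$. Using $\partial_\varepsilon\nabla\Phi=-\frac23\beta_\eta^2\nabla\cW$, we get $\partial_\varepsilon z_*=-\frac23\beta_\eta^2\,\Sigma\nabla\cW$. The relation $\frac32T_\eta=\varepsilon+\cW(z_*)$ then gives
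\[
\tfrac32\,\partial_\varepsilon T_\eta=1-\tfrac23\beta_\eta^2V ,
\]
which is (\ref{variance}). This proves part (b).

\subsection{\bf Stationarity of the restricted ensemble}

It remains to compare $\nu_*$ with $\nu_\cM=\nu(\,\cdot\,|\,\cM)$. The estimates of Sec.~\ref{sec:life} hold along every dilute sequence. They therefore hold with an arbitrarily small error in the exponent when $\eta$ is small and fixed and $N$ is large.

Take $\theta\le\delta_0/4$. By (\ref{split}), a point of $\cM$ with $Q>\delta_0B$ has either $W_<\ge\delta_0B/4$ or $|Y|^2\ge c\delta_0NB$. Divide the range $[0,1]$ of $s=(W_</W_c)^{3/5}$ into intervals of length at most $\theta$. On this range $\frac32s^{5/3}-\frac52s\le-s$. By (\ref{weight}), (\ref{tilt}) and Lemma~\ref{tail}, the part of $\cM$ with $s\in[s_1,s_1+\theta]$ and $|Y|^2\ge\alpha NB$ has $\mm$-measure at most
\[
\exp\big\{(-s_1-\gamma\alpha/2+C\theta+o(1))B\big\}.
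\]
We choose $\theta$ small compared with $\delta_0$ and $\delta$, and use (\ref{compare}). It follows that $\nu_\cM(Q>\delta_0B)\le e^{-cB}$.

Conversely, by part (a), under $\nu_*$ the variables $W_</N$, $U/N$ and $|Y|^2/N^2$ converge to limits of order $r^2$, $\eta^2$ and $\eta^2$. For small $\eta$ these are much smaller than $B/N$, so $\nu_*(\cM)\to1$. The total variation distance between $\nu_*$ and $\nu_\cM$ thus tends to zero.

Finally, start the motion from $\nu_\cM$. By (\ref{exit}) and (\ref{compare}), it leaves $\cM$ before time $e^{(1-\delta)B}$ with probability at most $e^{-cB}$. By invariance of $\nu$, the trajectories which have not left give at each time a measure bounded by $\nu_\cM$. The law at that time is therefore within $e^{-cB}$ of $\nu_\cM$. This proves part (c) and completes the proof of Theorem~\ref{th1}.

\section{Conclusion}
\label{sec:conc}

At small packing fraction, the hydrostatic description of gravitating hard spheres holds without any ansatz, on the whole stable branch of isothermal spheres. Its energy fluctuations are Gaussian, and it is preserved by the Newtonian motion up to the time scale $e^B$. We end with three comments.

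i) The isothermal sphere is indeed recovered when the core is removed, but the barrier per particle vanishes in that limit, as $\eta^{1/2}\ln^{5/2}(1/\eta)$. By Theorem~\ref{th3}, a lifetime $e^{N\Delta s}$ with $\Delta s>0$ independent of the core cannot hold for every dynamics preserving $\nu$. For instance, $B$ is of order $N^{3/4}\ln^{5/2}N$ in the Boltzmann--Grad scaling $\sigma\sim N^{-1/2}$. It is of order $\ln^{5/2}N$ for $\sigma\sim1/N$.

ii) For the Newtonian motion we have only proved a lower bound on the lifetime. An upper bound would require ergodic information which is not available. Nor have we shown that data far from equilibrium relax to the hydrostatic state.

iii) The admissible range of $\eta$ depends on the stability margin $\gamma$. The turning point itself is not covered. There $\partial T/\partial\varepsilon$ diverges, and (\ref{variance}) suggests the onset of non-Gaussian fluctuations. The fluctuations of states with a dense or crystalline core also remain open, since the cluster expansion does not reach them.

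\end{document}
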